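# A short proof that the supercritical loop O(1) model has infinite mean cluster size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Kjær and Klausen proved that in the supercritical loop O(1) model on $\mathbb Z^d$, the origin is connected to distance $k$ with probability at least $c/k$, uniformly in the boundary condition. We derive their theorem from one elementary correlation inequality, which we also prove. The main step is a new lower bound, valid on every finite graph, on the probability of a winding cluster. We use no slab percolation, coarse graining or mixing.

## 1. Introduction

Graphs may have multiple edges. A set $\eta$ of edges is *even* if every vertex has even degree in $\eta$. For a finite graph $G$ and $x\in(0,1]$, the loop O(1) measure $\ell_{x,G}$ gives each even set $\eta$ a probability proportional to $x^{|\eta|}$.

A *cluster* of $\eta$ is the edge set of a connected component with at least one edge, so every cluster is even. We write $C_v$ for the cluster at the vertex $v$, with $C_v=\emptyset$ if $v$ is isolated. We write $V(F)$ for the set of endpoints of the edges in $F$.

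Let $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$ and $\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. A boundary condition $\xi$ is a partition of $\partial\Lambda_N$. The measure $\ell^\xi_{x,\Lambda_N}$ is the loop O(1) measure on the graph obtained by identifying the vertices in each class. Self-loops created in this way are independent of all other edges, and we discard them. The *wired* boundary condition has a single class.

The measure $\ell_{x,\mathbb Z^d}$ is the weak limit of the wired measures. The appendix checks that this limit exists and is the translation-invariant measure defined in [HKK].

Let $m(\beta)$ be the spontaneous magnetisation of the Ising model on $\mathbb Z^d$. Put $\beta_c=\inf\{\beta:m(\beta)>0\}$ and $x_c=\tanh\beta_c$. Throughout, $x=\tanh\beta$, and $m(\infty)=1$.

**Theorem.** *Let $d\ge2$ and $x\in(x_c,1]$.*

*(a) There is $c>0$ such that for all $k\ge1$, all $N>3k$ and every boundary condition $\xi$,*
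$$\ell^\xi_{x,\Lambda_N}[0\leftrightarrow\partial\Lambda_k]\ge \frac ck .$$

*(b) For all $k\ge 1$,*
$$\ell_{x,\mathbb Z^d}[0\leftrightarrow\partial\Lambda_k]\ge \frac{x\,m(\beta)^4}{16\,k}.$$
*In particular, $\ell_{x,\mathbb Z^d}[\,|C_0|\,]=\infty$.*

The edges on which a sourceless random current is odd have the loop O(1) law. The same bounds therefore hold for the single random current.

### Previous results

The main theorem of Hansen, Kjær and Klausen [HKK, Theorem 1.5] is this statement with $N\ge4k$ in (a) and an unspecified constant in (b). Their proof has two parts.

1. They construct many winding loops in the random-cluster model on a torus, using Pisztora's coarse graining [Pis], Bodineau's slab theorem [Bod] and sprinkling. A counting argument then gives winding clusters in the uniform even subgraph.
2. They transfer the bound from the torus to boxes by a mixing theorem, which also relies on Duminil-Copin, Goswami and Raoufi [DGR].

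These ingredients have since been improved. Severo [Sev] simplified the proof of the slab theorem. Hansen and Klausen [HK1] strengthened the mixing theorem. Gunaratnam, Panagiotis, Panis and Severo [GPPS] gave a simpler proof of the results of [DGR], and obtained mixing for the loop O(1) model as well. The simplest route that I know in the literature inserts these improvements into the scheme of [HKK]. It still needs the slab theorem, renormalisation, mixing and the torus argument.

For $d=2$, the model percolates for all $x>x_c$ [GMM]. For $d\ge3$, percolation is known for $x$ near $1$ [HKK]. As far as I know it remains open for general $x>x_c$ (see [HK2]), and we do not address it.

### What is new

The main new ingredient is Proposition 3, which bounds the probability of a winding cluster directly in terms of the Ising two-point function. It gives (b), with its explicit constant, at once.

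Part (a) needs two more short lemmas. One is long-range order in a box with free boundary condition. This is a known consequence of [Bod, Pis], but we prove it directly. The other is a monotonicity property, which makes mixing unnecessary. The proof is the same in all dimensions, and the random-cluster model appears only in the appendix, to match definitions.

Several ideas are borrowed:

- Detecting long clusters by a parity is the idea of [HKK], who credit [KS].
- Reversing the signs of couplings is the disorder operator of Kadanoff and Ceva [KC].
- Lemma 1 is Lebowitz's inequality [Leb], proved by Ginibre's method [Gin].
- Lebowitz and Pfister [LP] summed this inequality along lines to bound the surface tension, and Lemma 2 follows them.
- Lemma 4 is a quantitative form of Lebowitz's argument [Leb] that equal energies force equal even correlations.
- The argument for Lemma 5 is used for double currents in [DLQ, Lemma 3.2].

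## 2. The correlation inequality

Let $G=(V,E)$ be finite. For $\sigma\in\{\pm1\}^V$ and an edge $e=uv$, put $\sigma_e=\sigma_u\sigma_v$. Given weights $y\in(-1,1]^E$, let $\langle\cdot\rangle_y$ be expectation under the probability measure proportional to $\prod_e(1+y_e\sigma_e)$. This is the Ising model with couplings $\operatorname{artanh}y_e$, which may be negative. Weight $0$ deletes an edge, and weight $1$ forces its two spins to agree.

Let $\mathcal E$ be the family of even sets, and put $y^F=\prod_{e\in F}y_e$. Expanding the product gives
$$Z(y):=2^{-|V|}\sum_\sigma\prod_e(1+y_e\sigma_e)=\sum_{\eta\in\mathcal E}y^\eta,
\qquad
Z(y)\langle\sigma_e\rangle_y=\sum_{\eta\in\mathcal E}y^{\eta\triangle\{e\}}. \tag{1}$$
The sum over spins shows that $Z(y)>0$, even when some weights are negative.

**Lemma 1.** *Let $y,z\in(-1,1]^E$ satisfy $|z_e|\le y_e$ for all $e$. Let $f,g$ be products of spins, and let $s=\pm1$. Then*
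$$\langle fg\rangle_y-s\langle fg\rangle_z\ \ge\ \big|\langle f\rangle_z\langle g\rangle_y-s\langle f\rangle_y\langle g\rangle_z\big| .$$

*Proof.* Sample $\sigma$ and $\sigma'$ independently, with weights $y$ and $z$. We must show that for $\epsilon=\pm1$ the variable
$$X=\big(f(\sigma)-\epsilon f(\sigma')\big)\big(g(\sigma)+\epsilon s\,g(\sigma')\big)$$
has nonnegative mean. Put $\tau_v=\sigma_v\sigma'_v$. Then
$$X=f(\sigma)g(\sigma)\,(1-\epsilon f(\tau))\,(1+\epsilon s\,g(\tau)),$$
and the joint weight of $(\sigma,\tau)$ is
$$\prod_e\big[(1+y_ez_e\tau_e)+(y_e+z_e\tau_e)\sigma_e\big].$$
For fixed $\tau$, both expressions are polynomials in $\sigma$ with nonnegative coefficients. Every monomial has a nonnegative sum over $\sigma$. ∎

The cases $s=1$ and $(s,z)=(-1,y)$ give the Griffiths inequalities: for $0\le z\le y$,
$$0\le\langle f\rangle_z\le\langle f\rangle_y,\qquad \langle fg\rangle_y\ge\langle f\rangle_y\langle g\rangle_y. \tag{2}$$

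**Lemma 2.** *Let $y,z$ be as in Lemma 1. Consider a walk with vertices $v_0,\dots,v_n$ and edges $e_1,\dots,e_n$, and let $s_1,\dots,s_n\in\{\pm1\}$. If $\langle\sigma_{v_0}\sigma_{v_i}\rangle_y\ge a>0$ for all $i$, then*
$$\sum_{i=1}^n\big(\langle\sigma_{e_i}\rangle_y-s_i\langle\sigma_{e_i}\rangle_z\big)\ \ge\ a^2\left(1-s_1\cdots s_n\frac{\langle\sigma_{v_0}\sigma_{v_n}\rangle_z}{\langle\sigma_{v_0}\sigma_{v_n}\rangle_y}\right).$$

*Proof.* Put
$$r_i=s_1\cdots s_i\,\frac{\langle\sigma_{v_0}\sigma_{v_i}\rangle_z}{\langle\sigma_{v_0}\sigma_{v_i}\rangle_y},$$
so that $r_0=1$. Apply Lemma 1 with $f=\sigma_{v_0}\sigma_{v_{i-1}}$, $g=\sigma_{v_0}\sigma_{v_i}$ and $s=s_i$. It shows that the $i$-th summand is at least
$$\langle f\rangle_y\langle g\rangle_y\,|r_{i-1}-r_i|\ge a^2(r_{i-1}-r_i).$$
Sum over $i$. ∎

## 3. Negative cycles meet negative clusters

Give each edge a sign $s(e)=\pm1$, and put $s(F)=\prod_{e\in F}s(e)$. We write $x$ also for the constant weight $x$.

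**Proposition 3.** *Let $G$ be a finite graph, let $x\in(0,1]$, and let $\gamma$ be a cycle with $s(\gamma)=-1$. Put $a=\min_{u,v\in V(\gamma)}\langle\sigma_u\sigma_v\rangle_x$. Then*
$$\sum_{v\in V(\gamma)}\ell_{x,G}[s(C_v)=-1]\ \ge\ \frac{x\,a^2}{2}.$$

The idea is to compare the ferromagnet with a mixture of models whose couplings have signs $s$. By Lemma 2, each such model loses correlation at least $2a^2$ in total along $\gamma$. We choose the mixture so that the average loss at an edge comes only from negative clusters touching that edge.

*Proof.* Both sides are continuous in $x$, so assume $x<1$. For $K\in\mathcal E$ define
$$w(K)=\prod_{C\text{ cluster of }K}(1-s(C))\ \ge 0,
\qquad
z_K(e)=\begin{cases}0&\text{if $e$ has an endpoint in }V(K),\\ s(e)\,x&\text{otherwise.}\end{cases}$$

For $\eta\in\mathcal E$ and $U\subseteq V$, let $\eta_U$ be the union of the clusters of $\eta$ that meet $U$. Write $1=(1-s(C))+s(C)$ for each of the other clusters, and expand the product. This gives
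$$s(\eta_U)=\sum_K w(K)\,s(\eta\setminus K), \tag{3}$$
where $K$ ranges over the unions of clusters of $\eta$ that avoid $U$, including the empty union. Setting $\zeta=\eta\setminus K$ identifies the pairs $(\eta,K)$ with the pairs $(K,\zeta)$ of vertex-disjoint even sets such that $V(K)\cap U=\emptyset$. We use (3) twice.

First take $U=\emptyset$. Multiply (3) by $x^{|\eta|}$ and sum over $\eta$. By (1),
$$Z(x)=\sum_{K\in\mathcal E}x^{|K|}w(K)Z(z_K).$$
Since $Z(z_K)>0$, the numbers
$$q(K)=\frac{x^{|K|}w(K)Z(z_K)}{Z(x)}$$
form a probability distribution on $\mathcal E$.

Next take $U=\{u,v\}$, where $e=uv$ is an edge. Multiply (3) by $x^{|\eta\triangle\{e\}|}=x^{|K|}x^{|\zeta\triangle\{e\}|}$ and sum over $\eta$. Using $s(\zeta)=s(e)\,s(\zeta\triangle\{e\})$ and (1), we get
$$\frac1{Z(x)}\sum_{\eta\in\mathcal E}x^{|\eta\triangle\{e\}|}\,s(C_u\cup C_v)=\sum_{K\in\mathcal E}q(K)\,s(e)\langle\sigma_e\rangle_{z_K}. \tag{4}$$
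Here we have dropped the restriction $u,v\notin V(K)$, because the added terms vanish. Indeed, under $z_K$ the spins in $V(K)$ are fair signs, independent of each other and of the rest.

Subtract (4) from the formula (1) for $\langle\sigma_e\rangle_x$, and use $x^{|\eta\triangle\{e\}|}\le x^{|\eta|-1}$:
$$\begin{aligned}
\sum_Kq(K)\big(\langle\sigma_e\rangle_x-s(e)\langle\sigma_e\rangle_{z_K}\big)
&=\frac1{Z(x)}\sum_{\eta\in\mathcal E}x^{|\eta\triangle\{e\}|}\big(1-s(C_u\cup C_v)\big)\\
&\le\frac2x\Big(\ell_{x,G}[s(C_u)=-1]+\ell_{x,G}[s(C_v)=-1]\Big).
\end{aligned}$$

Now sum over $e\in\gamma$. For each $K$, apply Lemma 2 to the closed walk $\gamma$, with $y=x$ and $z=z_K$. Since $v_n=v_0$ and $s(\gamma)=-1$, the left side sums to at least $2a^2$. The right side sums to $\frac4x\sum_{v\in V(\gamma)}\ell_{x,G}[s(C_v)=-1]$. ∎

## 4. Proof of part (b)

Let $S$ be the set of edges of $\mathbb Z^d$ joining the hyperplanes $\{w_1=0\}$ and $\{w_1=1\}$. Put $s(e)=-1$ if $e\in S$ and the second coordinate of $e$ is positive. Put $s(e)=1$ otherwise.

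Let $\gamma_k$ be the boundary cycle of the square $[-k,k]^2\times\{0\}^{d-2}$. It has $8k$ vertices and exactly one negative edge. We claim that
$$\text{if }v\in V(\gamma_k)\text{ and }C\text{ is an even set of edges of }v+\Lambda_{k-1},\text{ then }s(C)=1. \tag{5}$$
If $|v_1|=k$ or $v_2=-k$, the box $v+\Lambda_{k-1}$ contains no negative edge. If $v_2=k$, its negative edges are exactly its edges in $S$. Since $S$ is an edge cut, a finite even set contains an even number of edges of $S$. This proves (5).

Apply Proposition 3 to $\gamma_k$ in the wired box $\Lambda_N$, with $N>2k$. The two-point function of this graph is that of the Ising model with plus boundary condition. By the Griffiths inequalities,
$$\langle\sigma_u\sigma_v\rangle^+_{\Lambda_N,\beta}\ge\langle\sigma_u\rangle^+_{\Lambda_N,\beta}\langle\sigma_v\rangle^+_{\Lambda_N,\beta}\ge m(\beta)^2. \tag{6}$$
Hence, by (5),
$$\sum_{v\in V(\gamma_k)}\ell^{\rm wired}_{x,\Lambda_N}[v\leftrightarrow v+\partial\Lambda_k]\ge\frac{x\,m(\beta)^4}2 .$$

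These events depend on finitely many edges, so we may let $N\to\infty$. By translation invariance, the $8k$ terms become equal, which gives the stated bound. Finally, whether the size of a cluster counts edges or vertices,
$$\ell_{x,\mathbb Z^d}[\,|C_0|\,]\ge\sum_{k\ge1}\ell_{x,\mathbb Z^d}[0\leftrightarrow\partial\Lambda_k]=\infty. \qquad ∎$$

## 5. Proof of part (a)

For a box $B$, let $\langle\cdot\rangle_{B,t}$ be the Ising measure on $B$ with free boundary condition and constant weight $\tanh t$. Let $\langle\cdot\rangle^+_{B,t}$ be this measure conditioned on $\sigma\equiv1$ on $\partial B$.

Since $d\geq 2$, the set $\partial B$ is connected. For two-point functions, the conditioning therefore amounts to raising the weights of the edges within $\partial B$ to $1$. By (2), free two-point functions increase with $B$, plus two-point functions decrease with $B$, and the former are at most the latter.

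**Lemma 4.** *If $\beta>\beta_c$, there is $a>0$ such that $\langle\sigma_u\sigma_v\rangle_{\Lambda_{2k},\beta}\ge a$ for all $k\ge1$ and all $u,v\in\Lambda_k$.*

*Proof.* By (2), we may assume $\beta<\infty$. Fix $\beta_0\in(\beta_c,\beta)$, and put
$$m=m(\beta_0)>0,\qquad \varepsilon=\frac{m^4(\beta-\beta_0)}6.$$
All the correlations in question are positive, so it suffices to treat $k\ge\max(2,1/\varepsilon)$.

*Step 1: the free and plus energies are close at some temperature.* For an edge $e$ of $B$, put
$$D_B(e,t)=\langle\sigma_e\rangle^+_{B,t}-\langle\sigma_e\rangle_{B,t}.$$
This is nonnegative and decreases with $B$. Let $\delta(t)$ be its value for $B=\Lambda_k$ and an edge at the origin. By symmetry, the choice of that edge does not matter.

Let $n=\lfloor k/2\rfloor\ge k/3$. Comparing with the translate of $\Lambda_k$ centred at an endpoint of $e$ gives
$$D_{\Lambda_{2k}}(e,t)\le\delta(t)\ \text{ for }e\in E(\Lambda_k),
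\qquad
\delta(t)\le D_{\Lambda_n}(e,t)\ \text{ for }e\in E(\Lambda_n). \tag{7}$$

Let $P(t)$ be the probability under $\langle\cdot\rangle_{\Lambda_n,t}$ that $\sigma\equiv1$ on $\partial\Lambda_n$. Then $P(0)=2^{-|\partial\Lambda_n|}$ and $P\le1$. Since the measure is proportional to $\exp(t\sum_e\sigma_e)$,
$$(\log P)'(t)=\sum_{e\in E(\Lambda_n)}D_{\Lambda_n}(e,t)\ge|E(\Lambda_n)|\,\delta(t).$$
We have $|\partial\Lambda_n|\le2d(2n+1)^{d-1}$ and $|E(\Lambda_n)|=2dn(2n+1)^{d-1}$. Hence
$$\int_0^\infty\delta(t)\,dt\le\frac{\log2}{n}\le\frac3k .$$
So there is $t\in[\beta_0,\beta]$ with
$$\delta(t)\le\frac{3}{(\beta-\beta_0)k}=\frac{m^4}{2\varepsilon k}.$$

*Step 2: points within distance $\varepsilon k$.* Let $u,v\in\Lambda_k$ with $\|u-v\|_1\le\varepsilon k$. Apply Lemma 2 in $\Lambda_{2k}$ to a shortest path from $u$ to $v$, which lies in $\Lambda_k$. Take all signs equal to $1$, and take for $y$ and $z$ the plus and free weights at inverse temperature $t$. By (6), the plus two-point functions are at least $m(t)^2\ge m^2$. With (7), we obtain
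$$m^4\left(1-\frac{\langle\sigma_u\sigma_v\rangle_{\Lambda_{2k},t}}{\langle\sigma_u\sigma_v\rangle^+_{\Lambda_{2k},t}}\right)\le\varepsilon k\,\delta(t)\le\frac{m^4}2 .$$
Therefore
$$\langle\sigma_u\sigma_v\rangle_{\Lambda_{2k},\beta}\ge\langle\sigma_u\sigma_v\rangle_{\Lambda_{2k},t}\ge \frac{m^2}2.$$

*Step 3: arbitrary points.* Since $\lfloor\varepsilon k\rfloor\ge\varepsilon k/2$, any two points of $\Lambda_k$ are joined within $\Lambda_k$ by at most $\lceil4d/\varepsilon\rceil$ jumps of length at most $\varepsilon k$. By (2), $\langle\sigma_u\sigma_w\rangle\ge\langle\sigma_u\sigma_v\rangle\langle\sigma_v\sigma_w\rangle$. So the correlation of the two points is at least $(m^2/2)^{\lceil4d/\varepsilon\rceil}$. ∎

**Lemma 5.** *Let $G$ be a subgraph of a finite graph $H$. Let $U$ be a set of vertices of $G$ such that every edge of $H$ with an endpoint in $U$ belongs to $G$. Then for $v\in U$,*
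$$\ell_{x,H}[V(C_v)\subseteq U]\le\ell_{x,G}[V(C_v)\subseteq U].$$

*Proof.* The possible values $C$ of $C_v$ with $V(C)\subseteq U$ are the same in both graphs. Fix one, and let $F$ be the set of edges with an endpoint in $V(C)\cup\{v\}$. This set is also the same in both graphs.

We have $C_v=C$ exactly when $\eta$ is the union of $C$ and an even set disjoint from $F$. Let subscripts now indicate the graph, with all weights equal to $x$. Then
$$\ell_{x,G}[C_v=C]=x^{|C|}\,\frac{Z_{G\setminus F}}{Z_G}=\frac{x^{|C|}}{\big\langle\prod_{e\in F}(1+x\sigma_e)\big\rangle_{G\setminus F}},$$
where $G\setminus F$ keeps all the vertices of $G$. The same formula holds for $H$. Expanding the product and using (2), we see that the denominator is at least as large for $H$ as for $G$. Sum over $C$. ∎

*Proof of part (a).* Apply Proposition 3 to the cycle $\gamma_k$ in the free box $\Lambda_{2k}$, with the signs of Section 4. By Lemma 4 and (5), one of the $8k$ vertices $v$ of $\gamma_k$ satisfies
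$$\ell_{x,\Lambda_{2k}}[v\leftrightarrow v+\partial\Lambda_k]\ge\frac{xa^2}{16k}.$$

Put $G=\Lambda_{2k}-v$, so that $\Lambda_k\subseteq G\subseteq\Lambda_{3k}$. Let $H$ be $\Lambda_N$ with its boundary identified according to $\xi$. Since $N>3k$, the box $G$ is a subgraph of $H$. Lemma 5, applied at the origin with $U=\Lambda_{k-1}$, gives
$$\ell^\xi_{x,\Lambda_N}[0\leftrightarrow\partial\Lambda_k]\ge\ell_{x,G}[0\leftrightarrow\partial\Lambda_k]\ge\frac{xa^2}{16k}. \qquad ∎$$

## Appendix: agreement with the definitions of [HKK]

Let $\phi_N$ be the wired random-cluster measure on $\Lambda_N$ with $q=2$ and $p=2x/(1+x)$. We use three standard facts.

- The measures $\phi_N$ converge weakly to a translation-invariant measure $\phi$, and $\phi_N$ stochastically dominates the restriction of $\phi$ to $\Lambda_N$ [Gri, Chapter 4].
- One has $\phi[0\leftrightarrow\infty]=m(\beta)$, by the Edwards–Sokal coupling [Gri]. So our $x_c$ is that of [HKK].
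- Let $\mathcal E_N(\omega)$ be the group of subsets of $\omega\cap E(\Lambda_N)$ with even degree at every vertex of $\Lambda_{N-1}$. If $\omega\sim\phi_N$, a uniform element of $\mathcal E_N(\omega)$ has law $\ell^{\rm wired}_{x,\Lambda_N}$ [GJ].

In [HKK], $\ell_{x,\mathbb Z^d}$ is defined by sampling $\omega\sim\phi$ and then sampling from Haar measure on the group $\mathcal E_\infty(\omega)$ of all even subsets of $\omega$. This measure is translation invariant. We check that it is the limit of the wired measures.

Fix a finite edge set $F$, and put $\chi_F(\eta)=(-1)^{|\eta\cap F|}$. For $N\le\infty$ so large that $F\subseteq E(\Lambda_{N-1})$, let $A_N$ be the event that $\chi_F\equiv1$ on $\mathcal E_N(\omega)$. A nontrivial character has Haar mean zero, so
$$\ell^{\rm wired}_{x,\Lambda_N}[\chi_F]=\phi_N[A_N],\qquad\ell_{x,\mathbb Z^d}[\chi_F]=\phi[A_\infty].$$

For finite $N$, the event $A_N$ is local and decreasing in $\omega$. Restricting edge sets to $\Lambda_N$ shows that $A_N\subseteq A_{N+1}\subseteq A_\infty$, and compactness gives $\bigcup_NA_N=A_\infty$. Hence, for $M\le N<\infty$,
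$$\phi_N[A_M]\le\phi_N[A_N]\le\phi[A_N]\le\phi[A_\infty].$$
Letting $N\to\infty$ and then $M\to\infty$ gives $\phi_N[A_N]\to\phi[A_\infty]$. The functions $\chi_F$ span the local functions, so the wired measures converge to $\ell_{x,\mathbb Z^d}$.
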